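\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\pow}{\mathcal P}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Xx}{\mathcal X}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Col}{\mathrm{Col}}
\DeclareMathOperator{\cof}{cof}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem*{clm*}{Claim}

\title{Counting the atoms of the club filter in $L(V_{\lambda+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

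\begin{abstract}
Suppose that $I_0$ holds at $\lambda$. Woodin showed that for each regular $\gamma<\lambda$, the ordinals below $\lambda^+$ of cofinality $\gamma$ divide, in $L(V_{\lambda+1})$, into fewer than $\lambda$ atoms of the club filter. His Ultrafilter Axiom asserts that there is just one. We prove that for all sufficiently large $\gamma$ there are at most $2^\gamma$. We deduce that the weak form of the axiom, which allows $\gamma^+$ atoms at each $\gamma$, is consistent relative to $I_0$. It is not a consequence of $I_0$, since cardinal preserving forcing can make the number of atoms at $\om_1$ exceed any given cardinal below the critical point. Consistently, the bound $2^\gamma$ is attained at unboundedly many $\gamma<\lambda$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the number of ways in which the club filter on $\lambda^+$ extends to a measure in $L(V_{\lambda+1})$, under the axiom $I_0$. Let
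\[ j:L(V_{\lambda+1})\to L(V_{\lambda+1}) \]
be elementary with critical point $\kappa<\lambda$. For regular $\gamma<\lambda$, let $S_\gamma$ be the set of ordinals below $\lambda^+$ of cofinality $\gamma$. Woodin proved that in $L(V_{\lambda+1})$, the set $S_\gamma$ is a union of fewer than $\lambda$ \emph{atoms}, that is, sets on which the club filter is an ultrafilter; see \cite{sem2} and \cite{dimonte}. Thus $\lambda^+$ is measurable there, as $\om_1$ is in $L(\mathbb R)$ under determinacy. Write $\eta(\gamma)$ for the number of these atoms. Woodin's argument bounds $\eta(\gamma)$ by any critical point above $\gamma$, and so leaves a very large gap between $\gamma$ and the bound.

The \emph{Ultrafilter Axiom at $\lambda$}, introduced in \cite{sem2}, asserts that each $S_\gamma$ is a single atom. For $\gamma=\om$, Cramer \cite{cramer} showed that $S_\om$ cannot be split into two stationary sets lying in $L(V_{\lambda+1})$. For uncountable $\gamma$ the results have been negative. Woodin observed that collapsing cardinals to $\gamma$ destroys the axiom, because the old cofinalities remain visible to $L(V_{\lambda+1})$; see \cite{dimonte}. In this way the Levy collapse of an inaccessible to $\gamma^+$ produces $\gamma^+$ atoms. He also showed in \cite{wua} that, subject to fairly general requirements, the axiom fails in non-strategic extender models.

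The collapse example leads to the following weak form of the axiom.
\begin{equation}\tag{W}\label{eqn:W}
 \eta(\gamma)\leq\gamma^+\text{ for every regular }\gamma<\lambda.
\end{equation}
To our knowledge it was open both whether (\ref{eqn:W}) is consistent and whether it follows from $I_0$. We settle both questions.\footnote{The idea of weakening the axiom is Woodin's. We have not verified that (\ref{eqn:W}) agrees exactly with the Weak Ultrafilter Axiom of \cite{wua}, and all our claims concern (\ref{eqn:W}) as displayed.} We do not settle the consistency of the full Ultrafilter Axiom.

In \S\ref{sec:decomp} we review Woodin's theorem, in the form that we need.

In \S\ref{sec:bound} we prove the main result, Theorem~\ref{tm:bound}. It says that there is $\delta<\kappa$ such that
\[ \eta(\gamma)\leq 2^\gamma\text{ for every regular }\gamma\in[\delta,\lambda). \]
No hypothesis beyond $I_0$ is used. Woodin's argument uses closure points of $j$ of cofinality below $\kappa$, which are fixed by $j$. We use those of cofinality at least $\kappa$, at which $j$ is discontinuous, to show that an atom is determined by the pattern of atoms of smaller cofinality below its points.

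In \S\ref{sec:everywhere} we show that after a single small collapse, the bound $2^\gamma$ holds at \emph{every} regular $\gamma<\lambda$ (Theorem~\ref{tm:everywhere}). Starting from GCH, this gives a model of (\ref{eqn:W}).

In \S\ref{sec:many} we show that Theorem~\ref{tm:bound} is sharp in two respects:
\begin{enumerate}
\item[--] Given a regular $\theta<\kappa$, a cardinal preserving forcing which adds no subsets of $\theta$ makes $\eta(\gamma)\geq\theta$ for all uncountable regular $\gamma<\theta$ (Theorem~\ref{tm:magidor}). So (\ref{eqn:W}) can fail, and below $\kappa$ Woodin's bound cannot be improved.
\item[--] Consistently, $\eta(\gamma)=2^\gamma=\gamma^+$ for unboundedly many $\gamma<\lambda$ (Theorem~\ref{tm:sharp}).
\end{enumerate}
The first of these uses Magidor forcing, which adds new $\om$-sequences, so the argument for the collapse does not apply to it. We recover cofinalities from a union of intermediate models instead of from the ground model.

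Some remaining problems are listed in \S\ref{sec:questions}.

\subsection{Notation}\label{subsec:notation}

We work in ZFC. Regular cardinals are infinite. A function on an ordinal is \emph{normal} if it is strictly increasing and continuous.

Throughout, $N=L(V_{\lambda+1})$ and $j:N\to N$ is an elementary embedding with critical point $\kappa<\lambda$. The existence of such a $j$ is the assertion that \emph{$I_0$ holds at $\lambda$}. We write $j^n$ for the $n$-fold composition of $j$, and $\kappa_n=j^n(\kappa)$. We use the following standard facts, for which see \cite{dimonte} and \cite{sem2}.
\begin{enumerate}
\item[--] $j(\lambda)=\lambda=\sup_{n<\om}\kappa_n$, and each $\kappa_n$ is $2^{\kappa_n}$-supercompact.
\item[--] $N$ contains every set of hereditary cardinality at most $\lambda$. So $N$ correctly computes $\lambda^+$, the cofinalities of ordinals below $\lambda^+$, and cardinal arithmetic below $\lambda$.
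\item[--] $N\models\mathrm{ZF}+\mathrm{DC}_\lambda$.
\item[--] $j\rest V_{\lambda+1}$ is determined by $j\rest V_\lambda\in V_{\lambda+1}$, and hence $j\rest\lambda^+\in N$.
\end{enumerate}
By the last of these, the club
\[ C_j=\{\alpha<\lambda^+\mid j[\alpha]\sub\alpha\} \]
belongs to $N$.

A set $X\in\pow(\lambda^+)\cap N$ is \emph{null} if it is disjoint from some club which belongs to $N$, and otherwise is \emph{positive}. An \emph{atom} is a positive set which is not the union of two disjoint positive sets. The word \emph{stationary} always refers to all clubs, not just those in $N$. So every stationary set in $N$ is positive. We prove our upper bounds for positive sets and our lower bounds for stationary sets, so the results hold whichever of the two club filters is used to define $\eta$.

\section{Decomposition into Atoms}\label{sec:decomp}

The results of this section are due to Woodin. We include the proofs because it will matter that the clubs involved belong to $N$.

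\begin{fact}\label{fact:complete}
The union of a sequence of null sets which has length at most $\lambda$ and belongs to $N$ is null. (Use $\mathrm{DC}_\lambda$ to choose witnessing clubs in $N$, and intersect them.)
\end{fact}

\begin{dfn}
A \emph{decomposition} of $S_\gamma$ is a sequence in $N$, of length less than $\lambda$, of pairwise disjoint atoms whose union is $S_\gamma$.
\end{dfn}

\begin{lem}[Woodin]\label{lem:woodin}
Let $\gamma<\kappa_n$ be regular. Then $S_\gamma$ has a decomposition of length less than $\kappa_n$.
\end{lem}
\begin{proof}
It suffices to prove this for $n=0$, since we can then apply $j^n$ to the resulting statement about all regular $\gamma<\kappa$. So let $\gamma<\kappa$. Then $j$ is continuous at ordinals of cofinality $\gamma$, so $j$ fixes every element of $C_j\cap S_\gamma$.

\begin{clm*}
There is no sequence $\langle X_\xi\rangle_{\xi<\kappa}\in N$ of pairwise disjoint positive subsets of $S_\gamma$.
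\end{clm*}
\begin{proof}
Otherwise, enlarging $X_0$, we may assume that the sets cover $S_\gamma$. Let $\langle Y_\xi\rangle_{\xi<\kappa_1}$ be the image of the sequence under $j$. Then $Y_\kappa$ is a positive subset of $S_\gamma$, so there is $\alpha\in Y_\kappa\cap C_j$. Take $\xi<\kappa$ with $\alpha\in X_\xi$. Then $\alpha=j(\alpha)\in Y_\xi$, whereas $Y_\xi\cap Y_\kappa=\emptyset$.
\end{proof}

Work in $N$. We next check that every positive $X\sub S_\gamma$ contains an atom. Suppose not. Using $\mathrm{DC}_\lambda$, choose sets $X_s$ for $s\in{}^{\leq\kappa}2$ as follows. Let $X_\emptyset=X$, take intersections at limit levels, and partition $X_s$ into $X_{s^\frown 0}$ and $X_{s^\frown 1}$, making both pieces positive if $X_s$ is positive. Then $X=\bigcup\{X_b\mid b\in{}^\kappa2\}$. Since $2^\kappa<\lambda$, some such $X_b$ is positive. The sets $X_{b\restriction\xi}\setminus X_{b\restriction(\xi+1)}$, for $\xi<\kappa$, now contradict the claim.

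Finally, choose pairwise disjoint atoms contained in $S_\gamma$ one after another, for as long as the remainder of $S_\gamma$ is positive. By the claim, this stops before stage $\kappa$. Adding the null remainder to the first atom gives the decomposition.
\end{proof}

Let $\langle A_i\rangle_{i<\rho}$ be a decomposition of $S_\gamma$. By Fact~\ref{fact:complete}, every positive subset of $S_\gamma$ has positive intersection with some $A_i$, and two disjoint sets in $N$ cannot both have positive intersection with the same $A_i$. So any family of pairwise disjoint positive subsets of $S_\gamma$ has cardinality at most $|\rho|$. In particular, $|\rho|$ does not depend on the decomposition.

\begin{dfn}\label{dfn:eta}
For regular $\gamma<\lambda$, $\eta(\gamma)$ is the number of pieces in a decomposition of $S_\gamma$. For $\gamma>\om$, we write $\eta({<}\gamma)$ for the supremum of $\eta(\nu)$ over regular $\nu<\gamma$.

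A \emph{labelling} is a function $a:\lambda^+\to\lambda$ in $N$ such that for each regular $\gamma<\lambda$, the restriction $a\rest S_\gamma$ maps onto $\eta(\gamma)$ and its fibres are atoms.
\end{dfn}

Labellings exist, by $\mathrm{DC}_\lambda$. Both the function $\eta$ and the notion of a labelling are definable in $N$ from $\lambda$. So if $a$ is a labelling, then so is $j(a)$.

Note that $\eta(\gamma)$ is also the number of $\lambda^+$-complete ultrafilters on $\lambda^+$, in the sense of $N$, which contain $S_\gamma$ and every club. For such an ultrafilter contains exactly one piece of a given decomposition, and is generated by that piece together with the clubs.

\section{An Upper Bound at Large Cofinalities}\label{sec:bound}

Let $\alpha$ have uncountable cofinality $\gamma$. Given a labelling $a$, we can read off the labels along a club in $\alpha$ of ordertype $\gamma$. The next lemma shows that if $\gamma\geq\kappa$ and $\alpha\in C_j$, then this pattern determines the label which $j(a)$ gives to $\alpha$ itself. The proof evaluates at the point $\sup j[\gamma]$, a device familiar from the work of Ketonen and Solovay on strongly compact cardinals.

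\begin{lem}\label{lem:pattern}
Let $a$ be a labelling and let $\gamma\in[\kappa,\lambda)$ be regular. Let $\alpha,\beta\in S_\gamma\cap C_j$, and let $c:\gamma\to\alpha$ and $d:\gamma\to\beta$ be normal and cofinal. If $a\circ c$ and $a\circ d$ agree on a club subset of $\gamma$, then
\[ j(a)(\alpha)=j(a)(\beta). \]
\end{lem}
\begin{proof}
Let $D\sub\gamma$ be a club on which the two functions agree. Note that $c,d,D\in N$. Since $\kappa\leq\gamma<\lambda$, $j(\gamma)$ is a regular cardinal greater than $\gamma$, and so
\[ \xi=\sup j[\gamma]<j(\gamma). \]
The set $j(D)$ is closed in $j(\gamma)$ and contains $j[D]$, which is cofinal in $\xi$. Therefore $\xi\in j(D)$, and by elementarity,
\begin{equation}\label{eqn:agree}
 j(a)\big(j(c)(\xi)\big)=j(a)\big(j(d)(\xi)\big).
\end{equation}
As $j(c)$ is normal, we have
\[ j(c)(\xi)=\sup_{\zeta<\gamma}j(c)(j(\zeta))=\sup_{\zeta<\gamma}j(c(\zeta))=\sup j[\alpha]=\alpha, \]
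where the last equality holds because $\alpha\in C_j$. In the same way $j(d)(\xi)=\beta$. So line~(\ref{eqn:agree}) is the desired conclusion.
\end{proof}

\begin{lem}\label{lem:recursion}
If $\gamma\in[\kappa,\lambda)$ is regular then $\eta(\gamma)\leq\eta({<}\gamma)^\gamma$.
\end{lem}
\begin{proof}
Fix a labelling $a$. Since $j(a)$ is also a labelling, for each $i<\eta(\gamma)$ the set
\[ \{\alpha\in S_\gamma\mid j(a)(\alpha)=i\} \]
is positive, and so contains some $\alpha_i\in C_j$. Choose a normal cofinal $c_i:\gamma\to\alpha_i$. Let $D$ be the set of nonzero limit ordinals below $\gamma$, and let $t_i=(a\circ c_i)\rest D$.

For $\zeta\in D$ we have $\cof(c_i(\zeta))=\cof(\zeta)<\gamma$, so $t_i(\zeta)<\eta(\cof(\zeta))$. Thus $t_i:D\to\eta({<}\gamma)$. If $t_i=t_k$, then Lemma~\ref{lem:pattern} gives
\[ i=j(a)(\alpha_i)=j(a)(\alpha_k)=k. \]
So $i\mapsto t_i$ is injective.
\end{proof}

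\begin{tm}\label{tm:bound}
Assume that $I_0$ holds at $\lambda$, as witnessed by an embedding with critical point $\kappa$. Then there is $\delta<\kappa$ such that $\eta(\gamma)\leq2^\gamma$ for every regular $\gamma\in[\delta,\lambda)$.
\end{tm}
\begin{proof}
We first prove the inequality for regular $\gamma\in[\kappa,\lambda)$, by induction. Let $\nu<\gamma$ be regular. If $\nu<\kappa$ then $\eta(\nu)<\kappa\leq\gamma$ by Lemma~\ref{lem:woodin}, and if $\nu\geq\kappa$ then $\eta(\nu)\leq2^\nu$ by induction. So $\eta({<}\gamma)\leq2^\gamma$, and Lemma~\ref{lem:recursion} gives
\[ \eta(\gamma)\leq(2^\gamma)^\gamma=2^\gamma. \]

Now let $B$ be the set of regular $\gamma<\lambda$ with $\eta(\gamma)>2^\gamma$. We have shown that $B\sub\kappa$. Since $B$ is definable in $N$ from $\lambda$, we have $j(B)=B$. If $B$ were unbounded in $\kappa$, then $j(B)$ would be unbounded in $\kappa_1$. So $B$ is bounded in $\kappa$.
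\end{proof}

\begin{rem}
We have not used the minimality of $L(V_{\lambda+1})$. The same proof works for any inner model $N\supseteq V_{\lambda+1}$ of $\mathrm{ZF}+\mathrm{DC}_\lambda$ with an elementary $j:N\to N$ whose critical sequence has supremum $\lambda$.
\end{rem}

\section{Forcing the Bound at Every Cofinality}\label{sec:everywhere}

The exceptions to the bound in Theorem~\ref{tm:bound} lie below some $\delta<\kappa$, so they can be removed by a forcing small enough to preserve $j$. For a generic extension $V[G]$, we write $N^G$ for $L(V[G]_{\lambda+1})$, and $\eta^G$ for the function $\eta$ of $V[G]$. The symbols $N$ and $\eta$ continue to refer to $V$. The following is well known.

\begin{lem}\label{lem:small}
Let $\PP\in V_\kappa$ and let $G$ be $(V,\PP)$-generic. Then $N^G\sub N[G]$, and in $V[G]$, $I_0$ holds at $\lambda$ with critical point $\kappa$.
\end{lem}
\begin{proof}
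Every subset of $V[G]_\lambda$ in $V[G]$ has a name which is a subset of $V_\lambda$. So $V[G]_{\lambda+1}\sub N[G]$, and $N^G$ is the $L(V_{\lambda+1})$ of $N[G]$. Since $j$ fixes $\PP$ and its elements, $\tau_G\mapsto j(\tau)_G$ is an elementary embedding of $N[G]$ into itself extending $j$. Restrict it to $N^G$.
\end{proof}

\begin{tm}\label{tm:everywhere}
Assume that $I_0$ holds at $\lambda$. There is $\delta<\lambda$ such that if $G$ is $(V,\Col(\om_1,\delta))$-generic, then in $V[G]$:
\begin{enumerate}
\item $I_0$ holds at $\lambda$.
\item\label{item:power} $\eta^G(\gamma)\leq2^\gamma$ for every regular $\gamma<\lambda$.
\item\label{item:W} If $V$ satisfies ``$2^\nu=\nu^+$ for all regular $\nu<\lambda$'', then \textup{(\ref{eqn:W})} holds.
\end{enumerate}
\end{tm}
\begin{proof}
Let $\delta_0<\kappa$ witness Theorem~\ref{tm:bound}. By Lemma~\ref{lem:woodin}, and since $\kappa$ is an inaccessible limit of inaccessibles, there is an inaccessible $\delta\in(\delta_0,\kappa)$ with $\eta(\nu)<\delta$ for all regular $\nu<\delta_0$. Then for regular $\nu<\lambda$,
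\begin{equation}\label{eqn:delta}
 \eta(\nu)<\delta\ \text{ if }\nu<\delta,\qquad\text{and}\qquad\eta(\nu)\leq2^\nu\ \text{ if }\nu\geq\delta.
\end{equation}
Let $\PP=\Col(\om_1,\delta)$. By Lemma~\ref{lem:small}, $I_0$ holds at $\lambda$ in $V[G]$.

The forcing $\PP$ adds no $\om$-sequences of elements of $V$. So in $V[G]$, the ground model's $V_{\lambda+1}$ is the set of all $x\sub V_\lambda$ such that $x\cap V_\xi\in V_\lambda$ for every $\xi<\lambda$. It follows that $N\sub N^G$, and hence $N^G=N[G]$.

\begin{clm*}
Let $A$ be an atom of $N$, and let $X,Y\in N[G]$ be disjoint subsets of $\lambda^+$. Then one of $A\cap X$ and $A\cap Y$ is null in $N[G]$.
\end{clm*}
\begin{proof}
Let $\dot X\in N$ be a name for $X$. Working in $N$, let $X_p=\{\alpha\in A\mid p\Vdash\check\alpha\in\dot X\}$ for $p\in\PP$. Then $A\cap X=\bigcup_{p\in G}X_p$. If $X_p$ is positive in $N$ for some $p\in G$, then $A\setminus X_p$ is null in $N$ and contains $A\cap Y$. Otherwise $A\cap X$ is contained in the union of all those $X_p$, for $p\in\PP$, which are null in $N$. This union is null in $N$ by Fact~\ref{fact:complete}.
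\end{proof}

Fix in $N$ decompositions $\langle A_{\nu,i}\rangle_{i<\eta(\nu)}$ of the sets $S_\nu^V$, simultaneously for all $V$-regular $\nu<\lambda$. Let $\gamma<\lambda$ be regular in $V[G]$, and let
\[ J_\gamma=\{(\nu,i)\mid\nu<\lambda\text{ is regular in }V,\ \cof^{V[G]}(\nu)=\gamma\text{ and }i<\eta(\nu)\}. \]
Then $S_\gamma^{V[G]}$ is the union of the $A_{\nu,i}$ with $(\nu,i)\in J_\gamma$. By Fact~\ref{fact:complete} in $V[G]$, each piece of a decomposition of $S_\gamma^{V[G]}$ has positive intersection with one of these sets. By the claim, no two pieces do so with the same one. Therefore $\eta^G(\gamma)\leq|J_\gamma|$ in $V[G]$.

Now $\PP$ has cardinality $\delta$. It gives cofinality $\om_1$ to the $V$-regular cardinals in $[\om_1,\delta]$, and preserves the regularity of all others. So line~(\ref{eqn:delta}) yields the following.
\begin{enumerate}
\item[--] $J_\om$ has cardinality less than $\delta$ in $V$, and hence at most $\om_1$ in $V[G]$.
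\item[--] $J_{\om_1}$ has cardinality at most $2^\delta$ in $V$, and hence at most $2^{\om_1}$ in $V[G]$.
\item[--] For $\gamma>\om_1$, $J_\gamma$ has cardinality $\eta(\gamma)\leq 2^\gamma$ in $V$, and hence at most $2^\gamma$ in $V[G]$.
\end{enumerate}
This proves part~\ref{item:power}. Under the hypothesis of part~\ref{item:W}, we have $(2^\delta)^V=\delta^{+V}=\om_2^{V[G]}$, and $(2^\gamma)^V=\gamma^+$ in the third case. So each of the three bounds is at most the $\gamma^+$ of $V[G]$.
\end{proof}

Dimonte and Friedman \cite{df} showed that if $I_0$ holds at $\lambda$, then there is a generic extension in which $I_0$ still holds at $\lambda$ and $2^\nu=\nu^+$ for all regular $\nu<\lambda$. Applying Theorem~\ref{tm:everywhere} there, we have:

\begin{cor}\label{cor:con}
If $I_0$ holds at $\lambda$, then in some generic extension, $I_0$ holds at $\lambda$ and \textup{(\ref{eqn:W})} holds.
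\end{cor}

\section{Models with Many Atoms}\label{sec:many}

\subsection{Recovering Cofinalities from Inner Models}

For a nonempty set-indexed family $\Mm$ of inner models of ZFC and a limit ordinal $\alpha$, let
\[ \cof^\Mm(\alpha)=\min_{M\in\Mm}\cof^M(\alpha),\qquad\Xx_\Mm=\bigcup_{M\in\Mm}\pow(\lambda)\cap M. \]
When $\Mm$ consists of a single model closed under $\om$-sequences, the following lemma is the observation behind Woodin's collapse example.

\begin{lem}\label{lem:recover}
Suppose that:
\begin{enumerate}
\item[\textup{(i)}] every $M\in\Mm$ computes $\lambda^+$ correctly, and
\item[\textup{(ii)}] if $x\sub\lambda$ and $x\cap\kappa_n\in\Xx_\Mm$ for all $n<\om$, then $x\in\Xx_\Mm$.
\end{enumerate}
Then the restriction of $\cof^\Mm$ to the limit ordinals in $(\lambda,\lambda^+)$ is definable in $L(V_{\lambda+1})$ from $\lambda$ and the set $b_\Mm=\Xx_\Mm\cap V_\lambda$, by a formula which does not depend on $\Mm$.
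\end{lem}
\begin{proof}
We have $b_\Mm\in V_{\lambda+1}$, and by (ii),
\[ \Xx_\Mm=\{x\sub\lambda\mid x\cap\xi\in b_\Mm\text{ for all }\xi<\lambda\}. \]
By (i), each $M\in\Mm$ contains a wellorder of $\lambda$ of any given ordertype $\alpha\in(\lambda,\lambda^+)$. So $\cof^\Mm(\alpha)$ is the least $\nu$ such that some $x\in\Xx_\Mm$ codes, through G\"odel pairing, a wellorder of $\lambda$ of ordertype $\alpha$ together with a cofinal subset of it of ordertype $\nu$.
\end{proof}

\subsection{Small Cofinalities}

We use Magidor's forcing for changing a cofinality to an uncountable value. The properties that we need are the following; see \cite{magidor} and \cite[\S5]{gitik}.

\begin{fact}\label{fact:magidor}
Let $\theta$ be regular and uncountable, and suppose that $\mu>\theta$ carries a sequence of normal measures of length $\theta$ which is increasing in the Mitchell order. Let $\PP$ be the associated Magidor forcing, below a suitable condition, and let $G$ be $(V,\PP)$-generic. Then $G$ determines a normal sequence $\langle\mu_\xi\rangle_{\xi<\theta}$ of $V$-inaccessible cardinals above $\theta$, cofinal in $\mu$, and:
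\begin{enumerate}
\item[(a)] $\PP$ preserves cardinals and adds no subsets of $\theta$.
\item[(b)] For each $\xi<\theta$, below some condition in $G$, $\PP$ factors in $V$ as a product $\PP_\xi\times\PP^\xi$. Write $G_\xi\times G^\xi$ for the corresponding generic filter. Then $V[G_\zeta]\sub V[G_\xi]$ for $\zeta<\xi$, and $\langle\mu_\zeta\rangle_{\xi<\zeta<\theta}\in V[G^\xi]$.
\item[(c)] In $V$, $\PP_\xi$ has cardinality at most $2^{\mu_\xi}$, and is a union of at most $\mu_\xi$ sets of pairwise compatible conditions.
\item[(d)] Every subset of $\mu_\xi$ in $V[G]$ belongs to $V[G_\xi]$.
\end{enumerate}
\end{fact}

\begin{tm}\label{tm:magidor}
Assume that $I_0$ holds at $\lambda$ with critical point $\kappa$, and let $\theta<\kappa$ be regular and uncountable. There is a forcing $\PP\in V_\kappa$, which preserves cardinals and adds no subsets of $\theta$, such that if $G$ is $(V,\PP)$-generic, then in $V[G]$:
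\begin{enumerate}
\item $I_0$ holds at $\lambda$ with critical point $\kappa$.
\item For every regular $\gamma$ with $\om<\gamma<\theta$, there is a $\theta$-sequence in $N^G$ of pairwise disjoint stationary subsets of $S_\gamma$. In particular, $\eta^G(\gamma)\geq\theta$.
\end{enumerate}
\end{tm}
\begin{proof}
Being $2^\kappa$-supercompact, $\kappa$ carries a Mitchell increasing $\theta$-sequence of normal measures. Since $\theta<\kappa<j(\kappa)$, elementarity gives some $\mu\in(\theta,\kappa)$ which does too. Let $\PP$ be as in Fact~\ref{fact:magidor}, and adopt the notation there. The first part holds by Lemma~\ref{lem:small}.

Work in $V[G]$. Let $E$ be the set of $\xi<\theta$ of uncountable cofinality. For $\xi\in E$, let
\[ \Mm_\xi=\big\{V[G^\xi][G_\zeta]\bigm|\zeta<\xi\big\}. \]
This is an increasing chain of models between $V$ and $V[G]$. They all compute $\lambda^+$ correctly, since $V$ does.

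\begin{clm}\label{clm:distinguish}
Let $\xi,\xi'\in E$ and $\cof^V(\alpha)=\mu_{\xi'}$. Then $\cof^{\Mm_\xi}(\alpha)=\mu_\xi$ if and only if $\xi'=\xi$.
\end{clm}
\begin{proof}
Let $M=V[G^\xi][G_\zeta]$ with $\zeta<\xi$. Then $\cof^M(\alpha)=\cof^M(\mu_{\xi'})$. If $\xi'<\xi$, this is at most $\mu_{\xi'}<\mu_\xi$. If $\xi'>\xi$, then by (b) it is at most $\xi'<\theta<\mu_\xi$.

It remains to see that $\mu_\xi$ is regular in $M$. By (d), every subset of $\mu_\xi$ in $V[G^\xi]$ belongs to $V[G_\xi]\cap V[G^\xi]$, and so to $V$, by mutual genericity. So $\mu_\xi$ is regular in $V[G^\xi]$. Next, $G^\xi$ is generic over $V[G_\xi]$, hence over $V[G_\zeta]$, and therefore $G_\zeta$ is generic over $V[G^\xi]$. Finally, $|\PP_\zeta|\leq2^{\mu_\zeta}<\mu_\xi$ in $V$, so adding $G_\zeta$ preserves the regularity of $\mu_\xi$.
\end{proof}

\begin{clm}\label{clm:closed}
Let $\xi\in E$. Then every $\om$-sequence of ordinals belongs to some $M\in\Mm_\xi$.
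\end{clm}
\begin{proof}
Let $s$ be such a sequence. By (c), $\PP_\xi$ has the $\mu_\xi^+$-chain condition in $V[G^\xi]$. Since $V[G]=V[G^\xi][G_\xi]$, there is a function $F\in V[G^\xi]$ with domain $\mu_\xi$ whose range contains that of $s$. Choose $t:\om\to\mu_\xi$ with $s=F\circ t$. In $V[G]$ we have $\cof(\mu_\xi)=\cof(\xi)>\om$, so $t:\om\to\mu_\zeta$ for some $\zeta<\xi$. By (d), $t\in V[G_\zeta]$, and hence $s\in V[G^\xi][G_\zeta]$.
\end{proof}

We can now verify hypothesis (ii) of Lemma~\ref{lem:recover} for $\Mm_\xi$. Suppose that $x\sub\lambda$ and $x\cap\kappa_n\in\Xx_{\Mm_\xi}$ for all $n$. As $\cof(\xi)>\om$, a single $M\in\Mm_\xi$ contains every $x\cap\kappa_n$. Fix in $M$ an enumeration of $\pow(\lambda)\cap M$ by ordinals, and let $s(n)$ be the index of $x\cap\kappa_n$. By Claim~\ref{clm:closed}, there is $M'\in\Mm_\xi$ with $M\sub M'$ and $s\in M'$. Then $x\in M'$, as required.

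The sequence $\langle(b_{\Mm_\xi},\mu_\xi)\rangle_{\xi\in E}$ is coded by a subset of $V[G]_\lambda$, so it belongs to $N^G$. For $\xi\in E$, let $T_\xi$ be the set of limit ordinals $\alpha\in(\lambda,\lambda^+)$ such that $\xi$ is the unique element of $E$ with
\[ \cof^{\Mm_\xi}(\alpha)=\mu_\xi. \]
These sets are pairwise disjoint, and $\langle T_\xi\rangle_{\xi\in E}\in N^G$ by Lemma~\ref{lem:recover}. Each $\alpha\in T_\xi$ has cofinality $\cof(\mu_\xi)=\cof(\xi)$ in $V[G]$. By Claim~\ref{clm:distinguish}, $T_\xi$ contains $S^V_{\mu_\xi}\setminus\lambda$. That set is stationary in $V$, and remains so in $V[G]$ because $|\PP|<\lambda^+$. So $T_\xi$ is a stationary subset of $S^{V[G]}_{\cof(\xi)}$.

For each regular $\gamma$ with $\om<\gamma<\theta$, there are $\theta$ many $\xi\in E$ of cofinality $\gamma$. This proves the second part.
\end{proof}

Taking $\theta$ inaccessible, we get $\eta^G(\gamma)>2^\gamma$ for every uncountable regular $\gamma<\theta$. So the least $\delta$ witnessing Theorem~\ref{tm:bound} can be made arbitrarily large below $\kappa$. Taking $\theta=\om_3$, we get $\eta^G(\om_1)>\om_2$. Together with Corollary~\ref{cor:con}, this gives:

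\begin{cor}\label{cor:independent}
If $\mathrm{ZFC}+I_0$ is consistent, then \textup{(\ref{eqn:W})} is independent of $\mathrm{ZFC}+$``$I_0$ holds at $\lambda$''.
\end{cor}

\subsection{Large Cofinalities}

Lastly we repeat Woodin's collapse example unboundedly often below $\lambda$. The embedding is lifted by the usual master condition argument for rank-into-rank embeddings, as in \cite{df}. For the facts about Easton support iterations used below, see \cite{cummings}.

\begin{tm}\label{tm:sharp}
Assume that $I_0$ holds at $\lambda$. There is a generic extension $V[G]$ in which $I_0$ holds at $\lambda$ and, for unboundedly many regular $\gamma<\lambda$,
\[ \eta^G(\gamma)=2^\gamma=\gamma^+. \]
Moreover, for these $\gamma$, $N^G$ contains a partition of $S_\gamma^{V[G]}$ into $\gamma^+$ stationary sets.
\end{tm}
\begin{proof}
Let $I$ be the set of Mahlo cardinals below $\lambda$ which are not limits of Mahlo cardinals. For $\gamma\in I$, let $\gamma^*$ be the least inaccessible above $\gamma$. Let $\PP$ be the Easton support iteration of length $\lambda$ which forces with $\Col(\gamma,{<}\gamma^*)$ at each $\gamma\in I$, and is trivial elsewhere. Write $\PP_n$ for its restriction to $\kappa_n$, and $G_n$ for the restriction of the generic filter $G$. Then $\PP$ is the inverse limit of the $\PP_n$, and is countably closed. Each $\PP_n$ has cardinality $\kappa_n$ and the $\kappa_n$-chain condition. Since $\kappa_n\notin I$, it is forced by $\PP_n$ that the rest of the iteration is $\kappa_n^+$-directed closed. We take these forcings to be separative, with $\PP_n\sub V_{\kappa_n}$. Then $\PP\in N$, $j(\PP_n)=\PP_{n+1}$ and $j(\PP)=\PP$.

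We construct $q\in\PP$ such that for every $n\geq1$,
\begin{equation}\label{eqn:master}
 q\rest\kappa_n\text{ forces that }j(p)\rest\kappa_n\in G_n\text{ for all }p\in G_n.
\end{equation}
Let $q\rest\kappa_1$ be trivial. This suffices for $n=1$, since $j(p)\rest\kappa_1=j(p\rest\kappa_0)$ is just $p\rest\kappa_0$ followed by trivial conditions. Suppose that line~(\ref{eqn:master}) holds for $n$. Then $q\rest\kappa_n$ forces that
\[ \{j(p)\rest[\kappa_n,\kappa_{n+1})\mid p\in G_n\} \]
is a directed set of cardinality at most $\kappa_n$. Let $q\rest[\kappa_n,\kappa_{n+1})$ name a lower bound for it. Since $j(p)\rest\kappa_{n+1}=j(p\rest\kappa_n)$ for $p\in\PP_{n+1}$, line~(\ref{eqn:master}) then holds for $n+1$.

Let $G$ be $(V,\PP)$-generic with $q\in G$. If $p\in G$ and $r\in G$ is below both $p$ and $q$, then $r\rest\kappa_n\leq j(p)\rest\kappa_n$ for all $n$, by line~(\ref{eqn:master}), and so $r\leq j(p)$. Thus $j[G]\sub G$, and $j$ extends to an elementary embedding of $N[G]$ into itself. Every element of $V[G]_\lambda$ has a $\PP_n$-name in $V_\lambda$ for some $n$. So every subset of $V[G]_\lambda$ in $V[G]$ is determined by $G$ and an $\om$-sequence of such names. This sequence is in $V$, by countable closure, and hence in $N$. Therefore $V[G]_{\lambda+1}\sub N[G]$, and as in Lemma~\ref{lem:small}, $I_0$ holds at $\lambda$ in $V[G]$ with critical point $\kappa$.

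Every $\kappa_n$-sequence of ordinals in $V[G]$ lies in $V[G_n]$. So $\lambda^{+V}$ has cofinality greater than every $\kappa_n$ in $V[G]$, and as $\lambda$ is singular, it follows that $\lambda^+$ is preserved. Lemma~\ref{lem:recover} now applies in $V[G]$ to $\Mm=\{V\}$, and shows that $\cof^V\rest\lambda^+\in N^G$.

We check that $S_\nu^V$ is stationary in $V[G]$ for each $V$-regular $\nu<\lambda$. Let $C\in V[G]$ be club in $\lambda^+$, let $\nu<\kappa_n$, and let $\beta$ be the supremum of the first $\kappa_n$ elements of $C$. Then $C\cap\beta\in V[G_n]$. By the $\kappa_n$-chain condition, $\cof^V(\beta)=\kappa_n$, and $C\cap\beta$ contains a club of $\beta$ lying in $V$. That club has an element of $V$-cofinality $\nu$.

Finally, let $\gamma\in I\setminus\kappa$. The iteration below $\gamma$ is equivalent to a forcing of cardinality less than $\gamma$, and the iteration above $\gamma$ adds no $\gamma^*$-sequences of ordinals. So in $V[G]$, $\gamma$ is regular, $2^\gamma=\gamma^+=\gamma^*$, and the $V$-regular cardinals of cofinality $\gamma$ are exactly those in $[\gamma,\gamma^*)$. There are $\gamma^*$ of these, and the corresponding sets $S^V_\nu$ form the required partition. Hence $\eta^G(\gamma)\geq2^\gamma$, and the reverse inequality is Theorem~\ref{tm:bound} applied in $V[G]$.
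\end{proof}

\section{Questions}\label{sec:questions}

In each of the following, assume that $I_0$ holds at $\lambda$.

\begin{enumerate}
\item (Woodin) Is the Ultrafilter Axiom at $\lambda$ consistent? We do not know whether one can have $\eta(\gamma)=1$ for even one uncountable $\gamma$.
\item Can $2^\gamma$ be replaced by $\gamma^+$ in Theorem~\ref{tm:bound}, with no assumption on cardinal arithmetic?
\item Suppose that a forcing in $V_\kappa$ changes the cofinality of some regular cardinal to a smaller uncountable value $\gamma$. Must $\eta^G(\gamma)>1$? The method of \S\ref{sec:many} does not apply if the new cofinal sequence is coded by an $\om$-sequence of ordinals, as happens when a collapse to $\om_1$ is followed by almost disjoint coding.
\end{enumerate}

\end{document}
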